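\documentclass[12pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ex}{Example}
\newenvironment{demo}{\par\noindent{\em Proof: }}{\hfill$\triangle$\par\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\add}{\Z_2\Z_4}
\newcommand{\codi}{\mathcal{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\title{$\add$-linear codes: kernel and polynomial gaps to linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code is self-complementary if it contains the complement of each of
its codewords. The $\Z_4$-linear Kerdock code of length $n=4^m$ is
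self-complementary, with minimum distance $(n-\sqrt n)/2$ and $n^2$ codewords.
In this paper, it is proved that the largest self-complementary linear code of
this length and distance has exactly $2n^{3/2}$ codewords. This is the linear
case of the inequality $\log_2|C|+ker(C)\le 6m+2$, which holds for all
self-complementary $\add$-linear codes of this length and distance. No other
length allows linear codes to catch up: for every $n$, a self-complementary
linear code with distance at least $(n-\sqrt n)/2$ has at most $12n^{7/4}$
codewords. Finally, the length of an even $\add$-linear code with the distance
and redundancy of the Preparata code is bounded in terms of the kernel of its
dual. The bound for linear codes is $4^m-2^m/10+1/2$.
\end{abstract}

\section{Introduction}

Let $\Z_2$ and $\Z_4$ denote the integers modulo 2 and modulo 4. A subgroup
$\codi$ of $\Z_2^\alpha\times\Z_4^\beta$ is a {\em $\add$-additive code}. The
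Gray map $\Phi$ keeps the binary coordinates and replaces the quaternary
symbols $0,1,2,3$ by $00,01,11,10$. The image $C=\Phi(\codi)$ is a
{\em $\add$-linear code} of length $n=\alpha+2\beta$. Binary linear codes are
the case $\beta=0$, and $\Z_4$-linear codes are the case $\alpha=0$. The
{\em kernel} of a binary code is the linear space $K(C)=\{x\mid C+x=C\}$, and
its dimension is written $ker(C)$. The code is {\em self-complementary} if the
all-one vector $\one$ lies in $K(C)$.

These codes owe their place in coding theory to the Kerdock and Preparata
codes, which were given a $\Z_4$-linear form in \cite{HKCSS}. For $n=4^m$ and
$m\ge2$, the Kerdock code has $n^2$ codewords and minimum distance
$(n-\sqrt n)/2$. Its $\Z_4$-dual, the Preparata code, has $2^{n-4m}$ codewords
and minimum distance 6. Brouwer and Tolhuizen \cite{BT} proved that no linear
code has the Preparata parameters, and further $\Z_4$-linear codes that beat
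all linear codes have been found since, see \cite{KWZ}. In the published
results known to us, the proved advantage in size is a bounded factor.

How far a $\add$-linear code is from being linear is measured by its rank and
kernel. Fern\'andez-C\'ordoba, Pujol and Villanueva \cite{FPV} found all values
that these invariants take for a given type, with no condition on the minimum
distance. Two questions remain. How much can be gained by leaving the class of
linear codes? How small must the kernel become in order to gain it?

The purpose of this paper is to answer both questions at the Kerdock distance,
for self-complementary codes, and to give corresponding bounds at the
Preparata redundancy. Put
\begin{equation}\label{eq:rho}
\rho(C)=\left\lfloor\frac{\log_2|C|-ker(C)}{2}\right\rfloor ,
\end{equation}
so that $\rho(C)=0$ for a linear code. There are three main results.
\begin{enumerate}
\item A self-complementary $\add$-linear code of length $n=4^m$ and distance at
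least $(n-\sqrt n)/2$ has at most $2^{\rho(C)+1}n^{3/2}$ codewords
(Theorem~\ref{theo:kerdock}). Equality holds for suitable linear codes and for
the Kerdock code, so the gain over self-complementary linear codes is exactly
a factor $\sqrt n/2$.
\item For every length $n$, a self-complementary linear code with distance at
least $(n-\sqrt n)/2$ has at most $12n^{7/4}$ codewords
(Theorem~\ref{theo:all}).
\item An even $\add$-linear code with $2^{n-4m}$ codewords and distance at
least 6 has length $n<4^m-2^{m-\rho}/10+1/2$, where $\rho$ is computed for the
dual code (Theorem~\ref{theo:preparata}).
\end{enumerate}

The classical bound for self-complementary codes of distance $d$ is the
Grey--Rankin bound $|C|\le 8d(n-d)/(n-(n-2d)^2)$, see \cite{MS}, \cite{McG}.
Its denominator vanishes at the Kerdock distance. The fourth moment method of
Sidelnikov \cite{Sid} gives the order $n^2$ there, and no bound that also
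applies to nonlinear codes can give less. The closest predecessor of
Theorem~\ref{theo:kerdock} is Nyberg's bound on vectorial bent functions
\cite{Nyb}. It is the special case in which $C$ is linear and contains the
first order Reed--Muller code. The parity argument in Lemma~\ref{lem:square} is
a quantitative form of hers. The use of Reed--Muller codes to restrict weight
distributions, as in Lemma~\ref{lem:rm}, goes back to Brouwer \cite{Bro} and
Simonis \cite{Sim}.

For linear codes, Theorem~\ref{theo:preparata} is a bound on Sidon sets in
$\Z_2^{4m-1}$. The bounds in \cite{BT} and \cite{CP} lower the counting bound
$4^m$ by a constant, whereas here it is lowered by a multiple of $2^m$. A recent
preprint of Thornburgh \cite{Tho} gives a new bound for Sidon sets in the same
dimensions. We know it only through its citation in \cite{BK}, and we claim no
priority over it for this special case.

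The rest of the paper has the following plan. Section~\ref{sec:pre} fixes
notation and states the known results that are used. Section~\ref{sec:div}
shows that the kernel controls the denominators of the Fourier coefficients of
the weight function. Section~\ref{sec:kerdock} treats codes with the Kerdock
distance, and Section~\ref{sec:prep} treats codes with the Preparata
redundancy. Section~\ref{sec:conc} lists what is left open.

\section{Preliminaries}\label{sec:pre}

For $x\in\Z_2^n$, let
$$\lambda(x)=\sum_{p=1}^n(-1)^{x_p}=n-2\,\wt(x).$$
If $C$ is self-complementary, contains $\zero$ and has distance at least
$(n-\sqrt n)/2$, then $|\lambda(x)|\le\sqrt n$ for all
$x\in C\setminus\{\zero,\one\}$.

Let $\ii=\sqrt{-1}$. If $(x_1,x_2)$ is the Gray image of $y\in\Z_4$, then
\begin{equation}\label{eq:gray}
(-1)^{x_1}=\mathrm{Re}\big((1-\ii)\ii^y\big),\qquad
(-1)^{x_2}=\mathrm{Re}\big((1+\ii)\ii^y\big).
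\end{equation}
The Hamming distance between $\Phi(u)$ and $\Phi(v)$ is $\wt(\Phi(u-v))$.
Hence, in a $\add$-linear code, the distances from any fixed codeword are
distributed like the weights.

The dual $\codi^\perp$ is taken with respect to the $\Z_4$-valued product
$$u\cdot v=2\sum_{p\le\alpha}u_pv_p+\sum_{p>\alpha}u_pv_p .$$
It satisfies $|\codi||\codi^\perp|=2^n$ and $(\codi^\perp)^\perp=\codi$
\cite{BFPRV}. We write $C_\perp=\Phi(\codi^\perp)$. A code is {\em even} if all
its weights are even. A $\add$-linear code $C$ is even exactly when
$(1,\ldots,1\,|\,2,\ldots,2)\in\codi^\perp$, and then $C_\perp$ is
self-complementary.

For vectors $v_1,\ldots,v_b$ and $I\subseteq\{1,\ldots,b\}$, put
$v_I=\sum_{i\in I}v_i$. Our starting point is the following description of the
cosets of the kernel.

\begin{prop}\label{prop:cosets} \cite[Section IV]{FPV}
Let $\codi\cong\Z_2^\gamma\times\Z_4^\delta$ be a $\add$-additive code, let
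$C=\Phi(\codi)$, and write $ker(C)=\gamma+2\delta-\bar k$. Then
$\bar k\le\delta$, and there are $v_1,\ldots,v_{\bar k}\in\codi$ such that $C$
is the disjoint union of the cosets $K(C)+\Phi(v_I)$, where
$I\subseteq\{1,\ldots,\bar k\}$.
\end{prop}

The $\Z_4$-linear Kerdock code of length $4^m$ has a kernel of dimension $2m+1$
\cite{BPRZ}. For this code, therefore, $\bar k=2m-1$ and $\rho=m-1$.

Let $V$ be a binary vector space with $N$ elements. Every real function $g$ on
$V$ has an expansion $g=\sum_\chi\hat g(\chi)\chi$ over the characters
$\chi:V\to\{\pm1\}$, where
$$\hat g(\chi)=\frac1N\sum_{u\in V}\chi(u)g(u),\qquad
\sum_\chi\hat g(\chi)^2=\frac1N\sum_{u\in V}g(u)^2 .$$
The second formula is Parseval's identity. A {\em flat} is a coset of a
subspace. We also use the minimum distance of Reed--Muller codes
\cite[Ch.~13]{MS}: a nonzero Boolean function on $V$ of degree at most $r$ has
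at least $N/2^r$ points in its support, and in case of equality the support is
a flat.

\section{Kernel and divisibility of weights}\label{sec:div}

Call a function $g:V\to\Z$ {\em $\rho$-integral} if all its Fourier
coefficients lie in $2^{-\rho}\Z$. On a linear code, $\lambda$ is a sum of $n$
characters, so it is $0$-integral. In this section, we show that $\rho(C)$
bounds the loss of integrality for a $\add$-linear code. We then derive two
consequences of integrality.

\begin{prop}\label{prop:integral}
Let $C$ be a self-complementary $\add$-linear code. There are a binary vector
space $V$ with $|C|/2$ elements and a map $\theta:V\to C$ such that
$\theta(0)=\zero$, the image of $\theta$ contains one word of each
complementary pair, and $f=\lambda\circ\theta$ is $\rho(C)$-integral.
\end{prop}

\begin{demo}
Take $v_1,\ldots,v_{\bar k}$ from Proposition~\ref{prop:cosets}, and a basis
$\one,h_1,\ldots,h_c$ of $K(C)$. Regard the elements of
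$V=\Z_2^{\bar k}\times\Z_2^c$ as pairs of subsets $(I,J)$, and define
$$\theta(I,J)=\Phi(v_I)+h_J .$$
Only the integrality needs a proof. A character of $V$ has the form
$\varepsilon_I\eta_J=\prod_{i\in I}\varepsilon_i\prod_{j\in J}\eta_j$, with
signs $\varepsilon_i,\eta_j$. The contribution of the binary position $p$ to
$\sum_{I,J}\varepsilon_I\eta_Jf(I,J)$ is
\begin{equation}\label{eq:factor}
\Big(\sum_I\varepsilon_I(-1)^{\Phi(v_I)_p}\Big)
\prod_{j=1}^c\big(1+\eta_j(-1)^{(h_j)_p}\big).
\end{equation}
The product over $j$ is divisible by $2^c$.

If $p$ comes from a $\Z_2$ coordinate, the sum over $I$ is a product of
$\bar k$ factors $1\pm1$, so it is divisible by $2^{\bar k}$. Suppose that $p$
comes from a $\Z_4$ coordinate, in which $v_i$ has the entry $y_i$. By
(\ref{eq:gray}), the sum over $I$ is the real part of
$$(1\pm\ii)\prod_{i=1}^{\bar k}\big(1+\varepsilon_i\,\ii^{y_i}\big).$$
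Each of these $\bar k+1$ factors is divisible by $1+\ii$ in $\Z[\ii]$, and
$(1+\ii)^2=2\ii$. Hence, the real part is divisible by
$2^{\lceil\bar k/2\rceil}$.

In both cases, (\ref{eq:factor}) is divisible by $2^{c+\lceil\bar k/2\rceil}$.
Summing over $p$ and dividing by $|V|=2^{c+\bar k}$ gives an element of
$2^{-\lfloor\bar k/2\rfloor}\Z$.
\end{demo}

The sum of a character over a flat $F$ of dimension $w$ is $0$ or $\pm2^w$.
Therefore, for every $\rho$-integral $g$ and every character $\chi$,
\begin{equation}\label{eq:flat}
\sum_{u\in F}\chi(u)g(u)\in2^{w-\rho}\Z .
\end{equation}
The next two lemmas use (\ref{eq:flat}) to show that one exceptional value of
$g$ forces many others.

\begin{lemm}\label{lem:rm}
Let $g\ne0$ be $\rho$-integral on a space $V$ with $N$ elements, and let $2^j$
be the largest power of two dividing all its values. Then $g(u)/2^j$ is odd for
at least $N/2^{j+\rho}$ points $u$. In case of equality, these points form a
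flat.
\end{lemm}

\begin{demo}
Consider the nonzero Boolean function $g/2^j \bmod 2$. In its algebraic normal
form, the coefficient of a monomial of degree $w$ is the sum of the function
over a coordinate subspace of dimension $w$. By (\ref{eq:flat}), this
coefficient vanishes if $w>j+\rho$. The degree is thus at most $j+\rho$, and
the Reed--Muller bound applies.
\end{demo}

\begin{lemm}\label{lem:square}
Let $s=2^m$, and let $g$ be $\rho$-integral on a space $V$ with
$N\ge2^{\rho+1}s$ elements. Let $e(u)$ be the distance from $g(u)$ to the
nearest odd multiple of $s$. Then,
$$\sum_{u\ne0}e(u)^2\ge\frac{N}{2^{\rho+1}s}\,e(0)^2 .$$
\end{lemm}

\begin{demo}
Write $g(u)=s\,o(u)+\varepsilon(u)$, where $o(u)$ is odd and
$|\varepsilon(u)|=e(u)\le s$. Let $W$ be a subspace with $M=2^{\rho+1}s$
elements, and let $\chi$ be a character. By (\ref{eq:flat}), the sum of
$\chi g$ over $W$ is divisible by $2s$. The sum of $\chi o$ over $W$ has an
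even number of odd terms, so it is even. Hence,
$$\sum_{u\in W\setminus\{0\}}\chi(u)\varepsilon(u)\equiv-\varepsilon(0)
\pmod{2s},$$
and the left side has absolute value at least $e(0)$. Squaring and averaging
over $\chi$ gives
$$\sum_{u\in W\setminus\{0\}}e(u)^2\ge e(0)^2 .$$
Now average over $W$. Each nonzero point lies in a fraction
$(M-1)/(N-1)\le M/N$ of these subspaces, and the result follows.
\end{demo}

\section{Codes with the Kerdock distance}\label{sec:kerdock}

In this section, we first bound the size of a self-complementary code of length
$4^m$ in terms of its kernel, and we describe the optimal linear codes. We then
consider linear codes of arbitrary length.

\begin{theo}\label{theo:kerdock}
Let $m\ge1$, and let $C$ be a self-complementary $\add$-linear code of length
$n=4^m$ with minimum distance at least $(n-\sqrt n)/2$. Then,
$$|C|\le2^{\rho(C)+1}n^{3/2}.$$
Equivalently, $\log_2|C|+ker(C)\le6m+2$.
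\end{theo}

\begin{demo}
Put $s=2^m$ and $\rho=\rho(C)$. Take $V$ and $f$ from
Proposition~\ref{prop:integral}, and let $N=|V|$. Then $f(0)=n$, and
$|f(u)|\le s$ for $u\ne0$. Since the distances from every codeword are
distributed like the weights,
$$|C|\sum_{x\in C}\lambda(x)^2=\sum_{x,x'\in C}\lambda(x+x')^2
=\sum_{p,p'}\Big(\sum_{x\in C}(-1)^{x_p+x_{p'}}\Big)^2\ge n|C|^2 .$$
Thus, $\sum_uf(u)^2\ge nN$. Define $y(0)=n$ and $y(u)=n-f(u)^2$ for $u\ne0$.
Then $y\ge0$ and
\begin{equation}\label{eq:slack}
\sum_{u\in V}y(u)=nN-\sum_{u\in V}f(u)^2+n^2\le n^2 .
\end{equation}

Let $2^j$ be the largest power of two dividing all values of $f-s$. Since
$f(0)-s=s(s-1)$, we have $j\le m$. Let $Z$ be the set on which $(f-s)/2^j$ is
odd. By Lemma~\ref{lem:rm}, $|Z|\ge N/2^{j+\rho}$.

If $u\in Z\setminus\{0\}$, then $f(u)$ is a multiple of $2^j$ other than
$\pm s$. Hence, $|f(u)|\le s-2^j$ and
\begin{equation}\label{eq:cost}
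y(u)\ge2^j(2s-2^j)\ge2^js .
\end{equation}
These inequalities also hold for $u=0$. By (\ref{eq:slack}), we get
$n^2\ge2^js|Z|\ge Ns/2^\rho$, which is the bound on $|C|=2N$. The second form
follows from (\ref{eq:rho}), since $\log_2|C|$ is an integer.
\end{demo}

Recall that a Boolean function on $\Z_2^{2m}$ is {\em bent} if every word in
its coset of the Reed--Muller code $RM(1,2m)$ has $\lambda=\pm2^m$.

\begin{coro}\label{coro:linear}
The largest self-complementary linear code of length $n=4^m$ with minimum
distance at least $(n-\sqrt n)/2$ has exactly $2n^{3/2}$ codewords. Up to a
permutation of coordinates, the optimal codes are those spanned by $RM(1,2m)$
and $m$ functions all of whose nontrivial linear combinations are bent.
\end{coro}

\begin{demo}
Every code of the stated form has the required distance and dimension $3m+1$.
Such codes exist, because $\tr(cxy)$ is bent on $\F_{2^m}^2$ for every
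$c\ne0$, where $\tr$ is the absolute trace.

Conversely, suppose that equality holds in Theorem~\ref{theo:kerdock} for a
linear code. Then $\theta$ is linear, and $V$ may be identified with a subcode.
Equality in (\ref{eq:cost}) forces $j=m$. Hence, $f=\pm s$ outside $Z$, and
$f=0$ on $Z\setminus\{0\}$. Moreover, $0\in Z$ and $|Z|=N/s=n$, so $Z$ is a
subspace by Lemma~\ref{lem:rm}.

All Fourier coefficients of the restriction of $f$ to $Z$ equal 1. This says
that each linear functional on $Z$ occurs exactly once as a coordinate.
Therefore, $Z$ and $\one$ span a copy of $RM(1,2m)$, and all other codewords
are bent.
\end{demo}

\begin{ex}
The Kerdock code has $\rho=m-1$ and $2^{4m}$ codewords, so it also meets the
bound $|C|\le2^{\rho+1}n^{3/2}$. The first cases are given in the following
table.
\begin{center}
\begin{tabular}{c|cccc}
length & 16 & 64 & 256 & 1024\\
minimum distance & 6 & 28 & 120 & 496\\ \hline
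largest self-complementary linear code & $2^7$ & $2^{10}$ & $2^{13}$ & $2^{16}$\\
Kerdock code & $2^8$ & $2^{12}$ & $2^{16}$ & $2^{20}$
\end{tabular}
\end{center}
In general, exceeding the linear optimum by a factor $2^b$ requires
$\bar k\ge2b$, and hence at least $2b$ generators of order four.
\end{ex}

\begin{ex}
Let $C\ne\{\zero\}$ be a linear code of length $4^m$ whose automorphism group
is transitive on the coordinates. A Sylow 2-subgroup is then transitive too.
Since $|C|$ is even, this subgroup fixes a nonzero codeword, which must be
$\one$. Hence, the bound $2n^{3/2}$ applies to all transitive linear codes with
the Kerdock distance, including all affine-invariant codes and all group codes.
\end{ex}

The proof of Theorem~\ref{theo:kerdock} uses the fact that $\sqrt n$ is a power
of two. The next result shows that linear codes stay polynomially below $n^2$
at all other lengths as well.

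\begin{theo}\label{theo:all}
Let $C$ be a self-complementary binary linear code of any length $n$, with
minimum distance at least $(n-\sqrt n)/2$. Then, $|C|\le12\,n^{7/4}$.
\end{theo}

\begin{demo}
Let $V$ be a complement of $\{\zero,\one\}$ in $C$, and let $f$ be the
restriction of $\lambda$ to $V$. Put $N=|V|$ and $T=n^2/N$. We must prove that
$T\ge n^{1/4}/6$, and we may assume $n\ge2$.

The function $f$ is the sum of the $n$ characters given by the coordinates.
Hence, its Fourier coefficients are nonnegative integers with sum $n$. The mean
of $f^4$ counts the 4-tuples of coordinates whose characters have trivial
product, so it is at least $3n^2-2n$. Thus,
$N(3n^2-2n)\le n^4+(N-1)n^2$. This gives $N\le n(n+1)/2$, and so $T\ge1$.

Suppose that $T<n^{1/4}/6$. Then $N>1$. Let $s=\max_{u\ne0}|f(u)|$, so that
$s\le\sqrt n$. By Parseval's identity,
\begin{equation}\label{eq:three}
\frac1N\sum_{u\ne0}\big(s^2-f(u)^2\big)+(n-s^2)
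+\sum_\chi\hat f(\chi)\big(\hat f(\chi)-1\big)=\frac{n^2-s^2}{N}\le T .
\end{equation}
The three terms on the left are nonnegative, so each is at most $T$. In
particular, $\hat f(\chi)\le T+1$ for all $\chi$. Also,
$s^2\ge n-T>(\sqrt n-1)^2$, and therefore
\begin{equation}\label{eq:slarge}
s>36T^2-1\ge35T^2 .
\end{equation}
Let $2^a$ be the largest power of two dividing $s$. We will bound $2^a$ from
above and from below.

\smallskip
{\em Step 1: $f\equiv s\pmod{2^{a+1}}$ on $V$, and $2^a\le T$.}
If the congruence fails, the largest power $2^j$ dividing all values of $f-s$
has $j\le a$. Since $N\ge s^3\ge2^{j+1}$, Lemma~\ref{lem:rm} gives at least
$N/2^{j+1}$ nonzero points at which $(f-s)/2^j$ is odd. At each of them, $f$ is
a multiple of $2^j$ other than $\pm s$, so $s^2-f^2\ge2^js$. Then
(\ref{eq:three}) gives $T\ge s/2$, contrary to (\ref{eq:slarge}).

At the origin, the congruence reads $n\equiv s\pmod{2^{a+1}}$. If $a\ge1$, then
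$2^{a+1}$ divides $s^2$, so $n-s^2$ is an odd multiple of $2^a$. Hence,
$2^a\le n-s^2\le T$. If $a=0$, then $2^a\le T$ holds because $T\ge1$.

\smallskip
{\em Step 2: a sign function with small Fourier coefficients.}
Let $Z$ be the set of $u\ne0$ with $|f(u)|\ne s$. By Step 1,
$|f(u)|\le s-2^{a+1}$ on $Z$, so $s^2-f(u)^2\ge2^{a+1}s$ there. By
(\ref{eq:three}),
\begin{equation}\label{eq:Z}
|Z|\le\frac{NT}{2^{a+1}s},\qquad |Z\cup\{0\}|\le\frac{NT}{2^as},
\end{equation}
where the second bound uses $NT=n^2\ge2^{a+1}s$. Define $\sigma:V\to\{\pm1\}$
by $\sigma=1$ on $Z\cup\{0\}$ and $\sigma=f/s$ elsewhere. The difference
$|s\sigma-f|$ is at most $2s$ on $Z$ and at most $n$ at the origin. Hence,
\begin{equation}\label{eq:sigma}
s|\hat\sigma(\chi)|\le\hat f(\chi)+\frac{2s|Z|}{N}+\frac nN
\le(T+1)+T+1\le4T .
\end{equation}

\smallskip
{\em Step 3: restriction to flats.}
For a flat $F$, let $Q(F)$ be the mean of
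$$\sigma(u_1)\sigma(u_2)\sigma(u_3)\sigma(u_1+u_2+u_3)$$
over $(u_1,u_2,u_3)\in F^3$. Identify $F$ with a subspace by a translation.
Then $Q(F)$ is the sum of the fourth powers of the Fourier coefficients of
$\sigma|_F$, whose squares add up to 1. Thus, $Q(F)\ge0$ for all $F$, and
$Q(V)\le16T^2/s^2$ by (\ref{eq:sigma}).

Suppose that $F$ avoids $Z\cup\{0\}$. Then $\sigma=f/s$ on $F$, so the
coefficients of $\sigma|_F$ lie in $s^{-1}\Z$ by (\ref{eq:flat}). Their
denominators are also powers of two, so they lie in $2^{-a}\Z$. Hence,
$Q(F)\ge4^{-a}$.

Let $M$ be the power of two with $2^as/(4T)<M\le2^as/(2T)$. Then $8<M\le N$.
Choose $F$ uniformly among the flats with $M$ points. By (\ref{eq:Z}), it
avoids $Z\cup\{0\}$ with probability at least $1/2$. The mean of $Q(F)$ is
therefore at least $4^{-a}/2$.

On the other hand, three random points of $F$ fail to be distinct with
probability at most $3/M$, and in that case the product above is 1. The affine
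group is transitive on triples of distinct points. So, if the points are
distinct, they form a uniformly distributed triple of distinct points of $V$.
The mean of the product over such triples is at most $Q(V)$, since all other
triples contribute the maximum value 1. Consequently,
$$\frac{4^{-a}}2\le\frac3M+Q(V)\le\frac{12T}{2^as}+\frac{16T^2}{s^2}.$$
With $x=2^aT/s$, this says that $1/2\le12x+16x^2$. But $x\le T^2/s<1/35$ by
Step 1 and (\ref{eq:slarge}), which is a contradiction.
\end{demo}

Note that Theorem~\ref{theo:all} also applies to the kernel of any
self-complementary binary code with this distance, additive or not. Such a code
with at least $n^2$ codewords is thus a union of at least $n^{1/4}/12$ cosets
of its kernel.

If the all-one vector is not required, linear codes with $n^2$ codewords come
within a lower order term of the Kerdock distance. The construction is a
concatenation of classical codes. The outer one is a subfield subcode of a
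Reed--Solomon code, related to the Desarguesian ovoid of \cite{Kan}.

\begin{prop}\label{prop:construction}
For $n=16^j$, $j\ge1$, there is a binary linear code of length $n$ with $n^2$
codewords and minimum distance at least
$(n-\sqrt n)/2-2n^{3/8}-n^{1/4}/2$.
\end{prop}

\begin{demo}
Let $q=2^j$, and let $\Tr$ be the trace from $\F_{q^3}$ to $\F_q$. Consider the
$\F_q$-valued functions on $\F_{q^3}$ of the form
$$P(x)=a+\Tr(bx)+\Tr(cx^{q+1})+dx^{q^2+q+1},\qquad
a,d\in\F_q,\quad b,c\in\F_{q^3}.$$
Modulo $x^{q^3}-x$, each nonzero choice of coefficients gives a nonzero
polynomial of degree at most $q^2+q+1$. Assign to $P$ the binary word with
entries $\tr(zP(x))$, for $x\in\F_{q^3}$ and $z\in\F_q\setminus\{0\}$. Its
length is $q^4-q^3$. For $P\ne0$, it is nonzero and has
$$\lambda=q\,|P^{-1}(0)|-q^3\le q^2+q .$$

Next, choose an injective $\Z_2$-linear map
$P\mapsto(b_1,b_2,b_3)\in\F_{q^3}^3$, and append the $q^3$ entries
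$\tr(b_1x+b_2x^3+b_3x^5)$. By the Carlitz--Uchiyama bound \cite[Ch.~9]{MS}, the
appended part has $|\lambda|\le4q^{3/2}$ if $P\ne0$. We obtain $q^8$ codewords
of length $q^4$, and every nonzero one has $\lambda\le q^2+4q^{3/2}+q$.
\end{demo}

\section{Codes with the Preparata redundancy}\label{sec:prep}

In this section, the redundancy is fixed at $4m$ and the length is bounded. The
dual weights are now controlled only in the mean, so Lemma~\ref{lem:square}
takes the place of Lemma~\ref{lem:rm}. We first recall two standard power
moment identities.

\begin{lemm}\label{lem:moments}
Let $C$ be a $\add$-linear code of length $n$ with minimum distance at least 5.
The means of $\lambda^2$ and $\lambda^4$ over $C_\perp$ are $n$ and $3n^2-2n$,
respectively.
\end{lemm}

\begin{demo}
Let $S$ consist of the unit vectors of $\Z_2^\alpha\times\Z_4^\beta$ and their
negatives, so that $|S|=n$. By (\ref{eq:gray}),
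$\lambda(\Phi(u))=\sum_{g\in S}\ii^{u\cdot g}$. Hence, the mean of $\lambda^r$
over $C_\perp$ is the number of $r$-tuples from $S$ whose sum lies in $\codi$.
For $r\le4$, the Gray image of such a sum has weight at most 4, so the sum is
zero. The mean is therefore the same as for $\codi=\{\zero\}$. In that case,
$\lambda$ is a sum of $n$ independent random signs.
\end{demo}

\begin{theo}\label{theo:preparata}
Let $m\ge1$, and let $C$ be an even $\add$-linear code of length $n$ with
$2^{n-4m}$ codewords and minimum distance at least 6. Let $\rho=\rho(C_\perp)$.
Then,
$$n<4^m-\frac{2^{m-\rho}}{10}+\frac12 .$$
\end{theo}

\begin{demo}
Put $s=2^m$ and $t=s^2-n$. The sphere packing bound for the punctured code
gives $1+\binom n2\le s^4/2$, so $t\ge0$. If $t>s/10$, there is nothing to
prove. Assume that $t\le s/10$.

The code $C_\perp$ is self-complementary and has $s^4$ codewords.
Proposition~\ref{prop:integral} gives a $\rho$-integral function $f$ on a space
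with $N=s^4/2$ elements, with $f(0)=n$. By Lemma~\ref{lem:moments},
\begin{align*}
\sum_{u\ne0}\big(f(u)^2-s^2\big)^2
&=N(3n^2-2n-2ns^2+s^4)-(n^2-s^2)^2\\
&=tn^2(s^2+n)+\tfrac12s^4t^2+s^2n(2n-s^2)-s^4 .
\end{align*}
Since $n\le s^2$, the first term is at most $2s^4tn=2s^6t-2s^4t^2$, and the
third is at most $s^6$. Hence,
\begin{equation}\label{eq:upper}
\sum_{u\ne0}\big(f(u)^2-s^2\big)^2\le s^6(2t+1).
\end{equation}

For $C_\perp$ we have $\bar k\le\delta\le2m$. Thus, $\rho\le m$ and
$N\ge2^{\rho+1}s$, so Lemma~\ref{lem:square} applies to $f$. As $s^2$ is an
even multiple of $s$, we have $e(0)=s-t$. Moreover,
$$\big|f(u)^2-s^2\big|=\big||f(u)|-s\big|\,\big(|f(u)|+s\big)\ge s\,e(u).$$
It follows that
\begin{equation}\label{eq:lower}
\sum_{u\ne0}\big(f(u)^2-s^2\big)^2\ge\frac{s^2N(s-t)^2}{2^{\rho+1}s}
=\frac{s^5(s-t)^2}{2^{\rho+2}} .
\end{equation}
Comparing (\ref{eq:upper}) and (\ref{eq:lower}), and using $s-t\ge9s/10$, we get
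$$2t+1\ge\frac{81}{400}\,2^{m-\rho}>\frac{2^{m-\rho}}5 ,$$
which is the assertion.
\end{demo}

A {\em Sidon set} in a binary vector space is a set in which no four distinct
elements add up to zero.

\begin{coro}\label{coro:sidon}
Let $m\ge2$. Every Sidon set in $\Z_2^{4m-1}$ has fewer than $4^m-2^m/10+1/2$
elements. For all $n$ with $4^m-2^m/10+1/2\le n\le4^m$, the largest binary
linear code of length $n$ and minimum distance at least 6 has dimension exactly
$n-4m-1$.
\end{coro}

\begin{demo}
Let $S$ be a Sidon set with $n$ elements. We may assume that $n\ge4m$. The
columns $(1,x)$, $x\in S$, form a parity check matrix of an even linear code
with distance at least 6 and dimension at least $n-4m$. Apply
Theorem~\ref{theo:preparata}, with $\beta=0$ and $\rho=0$, to a subcode of
dimension $n-4m$.

Any linear code with distance at least 6 can be made even by replacing one
coordinate with a parity check. Theorem~\ref{theo:preparata} therefore excludes
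dimension $n-4m$ in the stated range. Dimension $n-4m-1$ is reached by
shortening the extended double-error-correcting BCH code of length $4^m$.
\end{demo}

\begin{ex}
Throughout the range of Corollary~\ref{coro:sidon}, shortened Preparata codes
have twice as many codewords as the best linear codes. At the full length
$n=4^m$, Theorem~\ref{theo:preparata} forces $\rho(C_\perp)\ge m-2$. The
$\Z_4$-linear Preparata code has $\rho(C_\perp)=m-1$, so this requirement is
sharp to within one.
\end{ex}

\section{Conclusion}\label{sec:conc}

The dimension of the kernel, introduced as a tool for classification, also
limits the parameters of a $\add$-linear code. Among self-complementary codes
of length $4^m$ with the Kerdock distance, each doubling of the size beyond the
linear optimum requires two further units of codimension of the kernel. The
best linear codes and the Kerdock codes meet this bound at its two ends, and
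their sizes differ by a factor $\sqrt n/2$. At the Preparata redundancy, the
same invariant of the dual code bounds the length.

Several questions are not settled here. We do not know whether the bound
$O(n^{3/2})$ holds for linear codes with the Kerdock length and distance that
do not contain $\one$. Proposition~\ref{prop:construction} shows that, for
$n=16^j$, it fails once the distance is lowered by $O(n^{3/8})$. We also do not
know whether the exponent $7/4$ in Theorem~\ref{theo:all} can be replaced by
$3/2$, or whether Theorem~\ref{theo:kerdock} is sharp for $0<\rho<m-1$.
Finally, the proof of Theorem~\ref{theo:preparata} needs a redundancy divisible
by four, and it gives no improvement of the sphere packing bound by a constant
factor.

\end{document}
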